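\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tr}{\mathrm{tr}}

\title{Sharp Moment Bounds for Cumulants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We study the best constant in the classical inequality that bounds the $n$th cumulant of a random variable by its $n$th absolute moment. For every even $n$ we prove that it is the tangent number $1,2,16,272,\dots$, for raw and for central moments alike, and we identify the extremal laws. For odd $n$ we determine it asymptotically for raw moments, and up to an absolute factor for central moments. The previous bounds were exponentially larger. The proof writes an arbitrary cumulant as a weighted average of cumulants of Bernoulli variables. This also gives, in every order, the optimal upper and lower bounds in terms of the difference of two independent copies. Finally, we prove a H\"older inequality for joint cumulants whose constant is optimal up to a factor $1+O(1/n)$.
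\end{abstract}

\section{Introduction}

Cumulants are the coordinates on moment sequences in which the addition of independent random variables becomes linear. They are the coefficients of Edgeworth expansions, and estimates for them lead to normal approximation and large deviation results \cite{DJS}. The moments of a real random variable $X$ and its cumulants $\kappa_n(X)$ are related by the formal identity
$$
\sum_{n\ge 0}\EE X^n\,\frac{h^n}{n!}\,=\,\exp\Big(\sum_{n\ge1}\kappa_n(X)\frac{h^n}{n!}\Big).
$$
M\"obius inversion on the set partitions of $[n]=\{1,\dots,n\}$ gives the inverse map \cite{LS,Speed}:
\begin{equation}\label{eq:mobius}
\kappa_n(X)\,=\,\sum_{\pi\,\vdash\,[n]}(-1)^{|\pi|-1}(|\pi|-1)!\prod_{B\in\pi}\EE X^{|B|}.
\end{equation}
Each product of moments is at most $\EE|X|^n$ in absolute value. Hence, for $n\ge2$, there are smallest constants $C_n$ and $C_n^\circ$ such that
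\begin{equation}\label{eq:problem}
|\kappa_n(X)|\le C_n\,\EE|X|^n\qquad\text{and}\qquad|\kappa_n(X)|\le C_n^\circ\,\EE|X-\EE X|^n
\end{equation}
for all $X\in L^n$. Translation invariance of $\kappa_n$ gives $C_n^\circ\le C_n$. The problem addressed in this article is to find these constants.

The classical estimates have size $n^n$; see Prohorov and Rozanov \cite{PR} and Dubkov and Malakhov \cite{DM}. The best bounds we know of are due to Jiechen Zhang \cite{Zhang}, who points out that sharp constants are known for Rosenthal type inequalities but are lacking for \eqref{eq:problem}. Zhang bounds $C_n$ and $C_n^\circ$ by quantities asymptotic to $(n-1)!/\rho^n$, where $\rho=\log 2$ and $\rho\approx1.146$ respectively. For symmetric laws the rate improves to $\rho\approx1.317$. These results are obtained by adding the absolute values of the coefficients in \eqref{eq:mobius}, so they do not see the cancellation in that sum.

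We show that the true rate is $\rho=\pi/2$ in all three cases. The answer is expressed through the numbers
\begin{equation}\label{eq:Tn}
T_n\,=\,2\,(n-1)!\,\Big(\frac2\pi\Big)^{n}\lambda_n,\qquad\text{where}\quad\lambda_n=1+\frac1{3^n}+\frac1{5^n}+\cdots .
\end{equation}
For even $n$ these are the \emph{tangent numbers} $T_n=\tan^{(n-1)}(0)$, which begin $1,2,16,272,7936$. Our main result is that $C_n=C_n^\circ=T_n$ for all even $n$. The article is arranged as follows.

Section \ref{se:clip} studies how cumulants change when a random variable is clipped to an interval. Theorem \ref{thm:clip} writes $\kappa_n(X)$ as an integral over all intervals. It extends Hoeffding's formula for the variance \cite{Hoeffding}. Earlier extensions, by Block and Fang \cite{BF} and by Lehner \cite{Lehner}, use $n$-fold integrals. Ours is a double integral for every $n$.

In Section \ref{se:mix} we show, using Stieltjes functions, that the integrand is always an average of its values at Bernoulli variables. Theorem \ref{thm:sym} deduces the optimal upper and lower bounds for $\kappa_n(X)$ in terms of $\EE|X-X'|^n$, where $X'$ is an independent copy of $X$. They are the extreme values of one explicit polynomial on $[0,1]$. Section \ref{se:poly} estimates that polynomial.

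Section \ref{se:main} returns to \eqref{eq:problem}. Theorem \ref{thm:even} gives the exact constants for even $n$, together with the cases of equality. Theorem \ref{thm:odd} shows that $C_n=(1+O(1/n))T_n$ for odd $n$, and it locates $C_n^\circ$ within a factor $16$. We do not find the exact constants in odd order.

Section \ref{se:joint} treats joint cumulants of different random variables, by a separate argument based on a Riccati equation for a reflection operator. Theorem \ref{thm:joint} is a H\"older inequality with asymptotically optimal constant. Section \ref{se:ex} closes with a numerical comparison and two applications.

\section{Cumulants and clipping}\label{se:clip}

We fix an integer $n\ge2$. Until Section \ref{se:joint}, all random variables are real and $X$ lies in $L^n$. By \eqref{eq:mobius} and H\"older's inequality, $\kappa_n$ is continuous on $L^n$. If $X$ is bounded, then $\kappa_n(X)$ is the $n$th derivative of $\log\EE e^{hX}$ at $h=0$.

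For $a\le b$ we define the \emph{clipping} of $X$ to $[a,b]$, and for $a<b$ its normalization, by
$$
X_{a,b}=\min(\max(X,a),b),\qquad Y_{a,b}=\frac{X_{a,b}-a}{b-a}.
$$
The variable $Y_{a,b}$ takes values in $[0,1]$. To any random variable $Y$ with values in $[0,1]$ we attach the number
\begin{equation}\label{eq:rn}
r_n(Y)\,=\,\frac{d^{\,n-2}}{dh^{n-2}}\bigg|_{h=0}\ \frac{e^h}{(\EE e^{hY})^2}.
\end{equation}
This is a polynomial in the moments of $Y$, so it is bounded in terms of $n$ alone. We also define a nonnegative weight on the half-plane $\{a<b\}$:
$$
w(a,b)\,=\,n(n-1)(b-a)^{n-2}\,\PP(X<a)\,\PP(X>b).
$$
For $x'<x$, the integral of $n(n-1)(b-a)^{n-2}$ over the triangle $x'<a<b<x$ equals $(x-x')^n$. Therefore Fubini's theorem gives the total weight
\begin{equation}\label{eq:mass}
\iint_{a<b}w(a,b)\,da\,db\,=\,\frac12\,\EE|X-X'|^n .
\end{equation}

\begin{theorem}\label{thm:clip}
Every $X\in L^n$ satisfies
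$$
\kappa_n(X)\,=\,\iint_{a<b}r_n(Y_{a,b})\,w(a,b)\,da\,db .
$$
\end{theorem}

\begin{proof}
Suppose first that $|X|\le L$. Fix $h\in\RR$ and put $Z(a,b)=\EE e^{hX_{a,b}}$. Then
$$
Z(a,b)\,=\,e^{ha}+\int_a^b he^{hx}\,\PP(X>x)\,dx\,=\,e^{hb}-\int_a^b he^{hx}\,\PP(X<x)\,dx .
$$
On the triangle $-L\le a\le b\le L$, the function $Z$ is Lipschitz and bounded away from zero. We differentiate $\log Z$ in $b$ using the first expression, and $1/Z$ in $a$ using the second. Integrating back, we get
\begin{align*}
\log Z(-L,L)&=-hL+\int_{-L}^{L}\frac{he^{hb}\,\PP(X>b)}{Z(-L,b)}\,db,\\
\frac1{Z(-L,b)}&=e^{-hb}+\int_{-L}^{b}\frac{he^{ha}\,\PP(X<a)}{Z(a,b)^2}\,da .
\end{align*}
Substitute the second line into the first. Since $\EE X=-L+\int_{-L}^L\PP(X>b)\,db$, the result is
\begin{equation}\label{eq:logZ}
\log\EE e^{hX}\,=\,h\,\EE X+h^2\iint_{a<b}\PP(X<a)\,\PP(X>b)\,\frac{e^{h(a+b)}}{Z(a,b)^2}\,da\,db .
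\end{equation}
The last factor equals $e^{h(b-a)}/(\EE e^{h(b-a)Y_{a,b}})^2$. Its derivative of order $n-2$ at $h=0$ is $(b-a)^{n-2}r_n(Y_{a,b})$. Each $h$-derivative of the integrand is bounded on the triangle, locally uniformly in $h$. So we may differentiate \eqref{eq:logZ} $n$ times under the integral sign. This proves the theorem for bounded $X$.

For general $X$ we apply this to $X_{-L,L}$. The integrand for $X_{-L,L}$ agrees with the one for $X$ on $-L<a<b<L$, and it vanishes elsewhere. Now let $L\to\infty$. The left side converges because $X_{-L,L}\to X$ in $L^n$. The right side converges by \eqref{eq:mass} and dominated convergence.
\end{proof}

\begin{example}[$n=2,3$]
We have $r_2=1$, and Theorem \ref{thm:clip} becomes Hoeffding's formula
$$
\operatorname{Var}X=2\iint_{a<b}\PP(X<a)\,\PP(X>b)\,da\,db .
$$
Next, $r_3(Y)=1-2\,\EE Y$. Let $X$ take the values $-1,0,1$ with probabilities $q,\,1-p-q,\,p$. The intervals to the right of $0$, to the left of $0$, and containing $0$ contribute the three terms in
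$$
\kappa_3(X)=p(1-p)(1-2p)-q(1-q)(1-2q)+6pq(q-p).
$$
\end{example}

\section{Bernoulli mixtures}\label{se:mix}

Let $B_u$ be the \emph{Bernoulli variable} that equals $1$ with probability $u$ and $0$ otherwise. We write $R_n(u)=r_n(B_u)$. These are polynomials in $u$, with generating function
$$
\sum_{n\ge2}R_n(u)\,\frac{h^{n-2}}{(n-2)!}\,=\,\frac{e^h}{(1-u+ue^h)^2}.
$$
The second derivative of $\log(1-u+ue^h)$ is $u(1-u)$ times this function. Hence
\begin{equation}\label{eq:bern}
\kappa_n(B_u)=u(1-u)\,R_n(u).
\end{equation}

\begin{example}[Small orders]\label{ex:small}
With the abbreviation $v=u(1-u)$ we have
$$
R_3=1-2u,\qquad R_4=1-6v,\qquad R_5=(1-2u)(1-12v),\qquad R_6=1-30v(1-4v).
$$
\end{example}

We recall the analytic characterization of \emph{Stieltjes functions} \cite[Chapters 2 and 7]{SSV}. Let $f$ be holomorphic on $\CC\setminus(-\infty,0]$ and positive on $(0,\infty)$, with $\operatorname{Im}f\le0$ on the upper half-plane. Then there are a constant $\alpha\ge0$ and a positive measure $\sigma$ on $[0,\infty)$ such that
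\begin{equation}\label{eq:stieltjes}
f(y)=\alpha+\int_{[0,\infty)}\frac{d\sigma(t)}{y+t}\qquad\text{for all }y>0 .
\end{equation}

\begin{proposition}\label{prop:mix}
For every random variable $Y$ with values in $[0,1]$ there is a probability measure $\mu$ on $[0,1]$ such that
$$
r_n(Y)=\int R_n(u)\,d\mu(u)\qquad\text{for all }n\ge2 .
$$
\end{proposition}

\begin{proof}
The function $\varphi(y)=\EE\,y^Y$ is holomorphic on $\CC\setminus(-\infty,0]$ and positive on $(0,\infty)$. Let $y$ have argument $\theta\in(0,\pi)$. Then $y^Y$ is a nonzero point of the pointed convex cone $\{0\le\arg z\le\theta\}$, and hence so is its expectation. Together with complex conjugation, this shows that $\varphi$ has no zeros and that $f=1/\varphi$ has a representation \eqref{eq:stieltjes}.

We substitute $u=1/(1+t)$, so that $1/(y+t)=u/(1-u+uy)$, and we place the mass $\alpha$ at $u=0$. This gives a positive measure $\nu$ on $[0,1]$ with
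$$
\frac1{\varphi(y)}=\int\frac{d\nu(u)}{1-u+uy}.
$$
Setting $y=1$ shows that $\nu$ is a probability measure. We square both sides and use Feynman's identity $1/(AB)=\int_0^1(sA+(1-s)B)^{-2}ds$, valid for $A,B>0$. The outcome is
\begin{equation}\label{eq:square}
\frac1{\varphi(y)^2}=\int\frac{d\mu(u)}{(1-u+uy)^2}.
\end{equation}
Here $\mu$ is the image of $ds\,d\nu(u_1)\,d\nu(u_2)$ under the map $(s,u_1,u_2)\mapsto su_1+(1-s)u_2$. Finally we put $y=e^h$, multiply by $e^h$, and differentiate $n-2$ times at $h=0$.
\end{proof}

\begin{example}[A constant variable]
If $Y=1/2$, then $\varphi(y)^2=y$ and \eqref{eq:square} holds for Lebesgue measure. The function in \eqref{eq:rn} is constant. So $\int_0^1R_n(u)\,du=0$ for all $n\ge3$.
\end{example}

We can now solve the extremal problem in its symmetrized form, in all orders and for both signs.

\begin{theorem}\label{thm:sym}
Let $n\ge2$, let $X\in L^n$, and let $X'$ be an independent copy of $X$. Then
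$$
\frac12\Big(\min_{[0,1]}R_n\Big)\,\EE|X-X'|^n\ \le\ \kappa_n(X)\ \le\ \frac12\Big(\max_{[0,1]}R_n\Big)\,\EE|X-X'|^n .
$$
Both constants are optimal.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:mix}, every value $r_n(Y_{a,b})$ lies between the minimum and the maximum of $R_n$. The inequalities now follow from Theorem \ref{thm:clip} and \eqref{eq:mass}. For $X=B_u$ with $0<u<1$ we have $\EE|X-X'|^n=2u(1-u)$. By \eqref{eq:bern}, the ratio $\kappa_n(X)/\EE|X-X'|^n$ is then $R_n(u)/2$. This proves optimality.
\end{proof}

\section{The Bernoulli cumulant polynomials}\label{se:poly}

In this section we bound $R_n$ on $[0,1]$. For $t\in\RR$ put $u=1/(1+e^{-2t})$ and let $\xi_t=2B_u-1$. This is a biased random sign with mean $\tanh t$. Its moment generating function is $\cosh(t+h)/\cosh t$, so that $\kappa_n(\xi_t)=\tanh^{(n-1)}(t)$. Since $4u(1-u)=1/\cosh^2t$, equation \eqref{eq:bern} reads
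\begin{equation}\label{eq:gn}
2^{n-2}R_n(u)\,=\,\cosh^2t\cdot\tanh^{(n-1)}(t).
\end{equation}
We denote this function of $t$ by $g_n(t)$. The partial fraction expansions of $\tanh$ and $\coth$ give
\begin{equation}\label{eq:poles}
\begin{aligned}
\tanh^{(n-1)}(t)&=(-1)^{n-1}(n-1)!\sum_{j\in\ZZ\text{ odd}}(t-i\pi j/2)^{-n},\\
\coth^{(n-1)}(t)&=(-1)^{n-1}(n-1)!\sum_{\ell\in\ZZ}(t-i\pi\ell)^{-n}.
\end{aligned}
\end{equation}
In particular, $|\kappa_n(\xi_0)|=|g_n(0)|=T_n$ when $n$ is even. We shall also use the numerical estimate
\begin{equation}\label{eq:eps}
\lambda_n-1\le3^{7-n}(\lambda_7-1)<3^{7-n}/2000\qquad\text{for }n\ge7 .
\end{equation}

\begin{proposition}\label{prop:max}
For $n\ge6$ we have $2^{n-2}\max_{[0,1]}|R_n|\le T_n$, with equality if $n$ is even.
\end{proposition}

\begin{proof}
Only the upper bound remains to be shown. Let $n=6$. In Example \ref{ex:small} we have $0\le v(1-4v)\le1/16$. Hence $-7/8\le R_6\le1$, and the claim follows from $T_6=16$.

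Let $n\ge7$. The function $|g_n|$ is even, so it suffices to prove $|g_n(t)|\le T_n$ for $t\ge0$. The endpoints $u=0,1$ then follow by continuity.

First suppose $0\le t\le\pi$, and set $\tau=4t^2/\pi^2\in[0,4]$. By \eqref{eq:poles},
$$
\lambda_n\frac{|g_n(t)|}{T_n}\,\le\,\cosh^2t\sum_{j\ge1\text{ odd}}(j^2+\tau)^{-n/2}\,\le\,\cosh^2t\,\Big((1+\tau)^{-7/2}+\lambda_n-1\Big).
$$
Since $\lambda_2-1=\pi^2/8-1<1/4$, the product formula for $\cosh$ gives
$$
\cosh t=\prod_{j\ge1\text{ odd}}\Big(1+\frac{\tau}{j^2}\Big)\le(1+\tau)\,e^{\tau/4}.
$$
Using $\cosh^2t=1+\sinh^2t$ and \eqref{eq:eps}, we obtain
$$
\lambda_n\frac{|g_n(t)|}{T_n}\,\le\,\lambda_n-1+\Phi(\tau),\qquad\text{where}\quad\Phi(\tau)=\frac{e^{\tau/2}}{(1+\tau)^{3/2}}+\frac{\sinh^2t}{2000}.
$$
The first summand of $\Phi$ is log-convex. The second is a power series in $\tau$ with nonnegative coefficients. Hence $\Phi$ is convex. Its values at the endpoints are $\Phi(0)=1$ and $\Phi(4)<0.67+0.07$. So $\Phi\le1$ on $[0,4]$, and $|g_n(t)|\le T_n$.

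Now suppose $t\ge\pi$, and set $x=e^{-2t}$. From $\tanh t=1+2\sum_{k\ge1}(-x)^k$ we get
$$
|g_n(t)|\,\le\,\cosh^2t\cdot2^n\sum_{k\ge1}k^{n-1}x^k\,=\,2^{n-2}(1+x)^2\sum_{k\ge1}k^{n-1}x^{k-1}.
$$
The right side increases with $x$, so it is largest at $t=\pi$. Since $\coth t=1+2\sum_{k\ge1}x^k$, its value there is $\cosh^2\pi\cdot|\coth^{(n-1)}(\pi)|$. By the second expansion in \eqref{eq:poles},
$$
\frac{|g_n(t)|}{T_n}\,\le\,\frac{\cosh^2\pi}{2^{n+1}}\sum_{\ell\in\ZZ}(1+\ell^2)^{-n/2}\,\le\,\frac{135}{256}\cdot1.2\,<\,1 .
$$
This completes the proof.
\end{proof}

\begin{remark}[Rare events]\label{re:rare}
The hypothesis $n\ge6$ is needed. We always have $R_n(0)=1$, and $2^{n-2}>T_n$ for $n=3,4,5$. In these three orders Example \ref{ex:small} shows that $\max_{[0,1]}|R_n|=1$. So the largest ratio in Theorem \ref{thm:sym} is approached by indicators of rare events.
\end{remark}

\section{The optimal constants}\label{se:main}

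To pass from $\EE|X-X'|^n$ to $\EE|X|^n$ we use a well-known inequality of Clarkson type \cite{Clarkson}. We include a proof because we need its equality case. A \emph{symmetric two-point variable} is one with the same law as $c\,\xi_0$ for some $c\ge0$.

\begin{lemma}\label{lem:clarkson}
For $n>2$ we have $\EE|X-X'|^n\le2^{n-1}\EE|X|^n$. Equality holds only if $X$ is a symmetric two-point variable.
\end{lemma}

\begin{proof}
Let $p=n/2>1$ and $\phi(x)=\operatorname{sign}(x)|x|^p$. We claim that
$$
|x-y|^p\le2^{p-1}|\phi(x)-\phi(y)|,
$$
with equality only if $|x|=|y|$. For $xy\le0$ this is the strict convexity of the $p$th power. For $xy>0$ it follows from the stronger bound $|x-y|^p\le|\phi(x)-\phi(y)|$. Squaring and taking expectations gives
$$
\EE|X-X'|^n\le2^{n-1}\operatorname{Var}\phi(X)\le2^{n-1}\EE|X|^n .
$$
Equality in the first step forces $|X|=|X'|$ almost surely, so $|X|$ is constant. Equality in the second step forces $\EE\phi(X)=0$, so the two signs are equally likely.
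\end{proof}

Theorem \ref{thm:sym} and Lemma \ref{lem:clarkson} combine to give
\begin{equation}\label{eq:chain}
|\kappa_n(X)|\,\le\,\frac12\max_{[0,1]}|R_n|\cdot\EE|X-X'|^n\,\le\,2^{n-2}\max_{[0,1]}|R_n|\cdot\EE|X|^n .
\end{equation}

\begin{theorem}\label{thm:even}
Let $n\ge2$ be even. Every $X\in L^n$ satisfies
$$
|\kappa_n(X)|\,\le\,T_n\,\EE X^n .
$$
For $n\ge4$, equality holds if and only if $X$ is a symmetric two-point variable. The optimal constants in \eqref{eq:problem} are $C_n=C_n^\circ=T_n$, and $T_n$ remains optimal among symmetric laws.
\end{theorem}

\begin{proof}
Since $|\kappa_n(\xi_0)|=T_n$, symmetric two-point variables give equality. They are centered, so the statements on optimality follow from the inequality. For $n=2$ the inequality says $\operatorname{Var}X\le\EE X^2$. For $n\ge6$ it follows from \eqref{eq:chain} and Proposition \ref{prop:max}, and equality forces equality in Lemma \ref{lem:clarkson}.

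It remains to treat $n=4$. Write $X=c+W$ with $\EE W=0$ and $\EE W^2=\sigma^2$. Then $\kappa_4(X)=\EE W^4-3\sigma^4$, and
$$
\kappa_4(X)\,\ge\,-2\sigma^4\,\ge\,-2(\EE X^2)^2\,\ge\,-2\,\EE X^4 .
$$
If equality holds throughout, then $c=0$ and $|X|$ is constant. So $X$ is a symmetric two-point variable. For the upper bound, expanding both sides verifies the identity
$$
2\,\EE X^4-\kappa_4(X)\,=\,\EE\,(W^2+4cW-\sigma^2)^2+2(c^2-\sigma^2)^2+2\sigma^4 .
$$
The right side is positive unless $X=0$. Since $T_4=2$, we are done.
\end{proof}

The odd cumulants of $\xi_0$ vanish. However, a bias of order $1/n$ is enough to bring them close to $T_n$.

\begin{theorem}\label{thm:odd}
For odd $n\ge7$ the optimal constants satisfy
$$
\Big(1-\frac5{4n}\Big)T_n\le C_n\le T_n\qquad\text{and}\qquad\frac{T_n}{16}\le C_n^\circ\le T_n .
$$
\end{theorem}

\begin{proof}
The upper bounds follow from \eqref{eq:chain} and Proposition \ref{prop:max}. For the lower bounds we take $X=\xi_t$ with $t=\frac\pi2\tan\frac\pi{2n}$. The argument of $t+i\pi/2$ is $\frac{(n-1)\pi}{2n}$. As $n$ is odd, the terms $j=\pm1$ in \eqref{eq:poles} are real and equal. Each has absolute value $(2/\pi)^n\cos^n\frac\pi{2n}$. We bound the other terms by their absolute values at $t=0$, and we use $\cos^n\frac\pi{2n}\ge1-\frac{\pi^2}{8n}$. With \eqref{eq:eps} this gives
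\begin{equation}\label{eq:biased}
\frac{|\kappa_n(\xi_t)|}{T_n}\,\ge\,\frac{\cos^n\frac\pi{2n}-(\lambda_n-1)}{\lambda_n}\,\ge\,1-\frac{\pi^2}{8n}-2(\lambda_n-1)\,\ge\,1-\frac5{4n}.
\end{equation}
Since $|\xi_t|=1$, the bound for $C_n$ follows. The quantity $nt$ decreases with $n$, and it is less than $2.52$ at $n=7$. Hence $\EE|\xi_t-\EE\xi_t|^n\le(1+t)^n<12.5$. We conclude that $C_n^\circ\ge\frac{23}{28}\cdot\frac{T_n}{12.5}>\frac{T_n}{16}$.
\end{proof}

\section{Joint cumulants}\label{se:joint}

The \emph{joint cumulant} $\kappa(X_1,\dots,X_n)$ is the symmetric multilinear form obtained from \eqref{eq:mobius} on replacing $\EE X^{|B|}$ by $\EE\prod_{i\in B}X_i$. For bounded variables it equals $\partial_1\cdots\partial_n\log\EE\exp(\sum_ih_iX_i)$ at $h=0$, where $\partial_i=\partial/\partial h_i$. The extremal problem for indicator variables goes back to Bruno, Rota and Torney \cite{BRT}. Our concern is with unbounded variables, for which Zhang \cite{Zhang} obtains the same constants as in the case of one variable. Polarizing Theorem \ref{thm:even} would lose an exponential factor, so we argue directly. In this section we allow complex random variables, in order to use interpolation.

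We need the \emph{Euler zigzag numbers} $A_k$, which are the derivatives of $\sec t+\tan t$ at $t=0$. They satisfy $A_0=A_1=A_2=1$ and, for $k\ge1$,
\begin{equation}\label{eq:euler}
2A_{k+1}=\sum_{j=0}^k\binom kjA_jA_{k-j},\qquad A_k=2\,k!\,\Big(\frac2\pi\Big)^{k+1}\sum_{\ell\ge0}\frac{(-1)^{\ell(k+1)}}{(2\ell+1)^{k+1}}\le T_{k+1};
\end{equation}
see \cite[Section 1]{Stanley}.

Let $n\ge3$ and let $\Omega$ be a finite probability space. A random variable on $\Omega$ is both a vector in $L^2(\Omega)$ and a multiplication operator on that space. For vectors $f,g$ we write $f\otimes g$ for the operator $x\mapsto\EE[gx]\,f$. Its operator norm $\|\cdot\|_\op$ and its trace norm $\|\cdot\|_\tr$ both equal $\|f\|_2\|g\|_2$. We fix random variables $f,g,X_3,\dots,X_n$ with
\begin{equation}\label{eq:normal}
\EE f=\EE g=0,\qquad\|f\|_2\le1,\quad\|g\|_2\le1,\qquad\|X_i\|_\infty\le1 .
\end{equation}
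For $h\in\CC^n$ near the origin we define
$$
\psi=\Big(1+\frac{h_1f+h_2g}2\Big)\exp\Big(\frac12\sum_{i\ge3}h_iX_i\Big),\qquad Z=\EE\psi^2,\qquad P=\frac{\psi\otimes\psi}Z,\qquad S=2P-\mathrm{Id}.
$$
For $i\ge3$ we have $\partial_i\psi=X_i\psi/2$, and hence $\partial_iP=\frac12(X_iP+PX_i)-PX_iP$. In terms of the reflection $S$ this is a Riccati equation. We record it together with the derivative of $\log Z$:
\begin{equation}\label{eq:riccati}
\partial_iS=\tfrac12(X_i-SX_iS),\qquad\partial_i\log Z=\operatorname{Tr}(X_iP)\qquad\text{for }i\ge3 .
\end{equation}
For $I\subseteq[n]$, let $S_I$ and $P_I$ denote the derivatives $\prod_{i\in I}\partial_i$ of $S$ and $P$ at $h=0$. The operator $P_\varnothing$ is the orthogonal projection onto the constants, so $\|S_\varnothing\|_\op=1$.

\begin{lemma}\label{lem:riccati}
For every nonempty $I\subseteq[n]$ we have $\|S_I\|_\op\le A_{|I|}$ and $\|S_I\|_\tr\le2A_{|I|}$.
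\end{lemma}

\begin{proof}
Suppose $|I|=1$. Then $S_I=x\otimes1+1\otimes x$, where $x$ is one of $f$, $g$, $X_i-\EE X_i$. In each case $\EE x=0$ and $\|x\|_2\le1$. This operator has at most two nonzero singular values, both equal to $\|x\|_2$. Next,
$$
S_{\{1,2\}}=\tfrac12(f\otimes g+g\otimes f)-\EE[fg]\,1\otimes1 .
$$
The first summand acts on the centered variables and the second on the constants. Each has trace norm at most $1$. This proves both bounds in these base cases.

Every other set $I$ has the form $J\cup\{i\}$ with $i\ge3$, $i\notin J$ and $k=|J|\ge1$. The Leibniz rule applied to \eqref{eq:riccati} gives
$$
S_I=-\frac12\sum_{K\subseteq J}S_K\,X_i\,S_{J\setminus K}.
$$
By induction, the term indexed by $K$ has operator norm at most $A_{|K|}A_{k-|K|}$. At least one of $K$ and $J\setminus K$ is nonempty, so its trace norm is at most twice that number. The recursion in \eqref{eq:euler} finishes the proof.
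\end{proof}

\begin{theorem}\label{thm:joint}
Let $n\ge3$ and let $p_1,\dots,p_n\in[2,\infty]$ satisfy $\sum_i1/p_i=1$. Then, for all $X_i\in L^{p_i}$,
$$
|\kappa(X_1,\dots,X_n)|\,\le\,(T_n+10\,T_{n-1})\,\|X_1\|_{p_1}\cdots\|X_n\|_{p_n}.
$$
The optimal constant in this inequality is $(1+O(1/n))\,T_n$, uniformly in the exponents.
\end{theorem}

\begin{proof}
After approximating by simple functions, we may work on a finite probability space. The multilinear Riesz--Thorin theorem \cite[Chapter XII, Theorem 3.3]{Zygmund} states that the norm of a complex multilinear form on $L^{p_1}\times\cdots\times L^{p_n}$ is a log-convex function of $(1/p_1,\dots,1/p_n)$. Our points form the polytope whose vertices are the permutations of $(\frac12,\frac12,0,\dots,0)$. Centering a variable does not change the cumulant, and it does not increase the $L^2$ norm. So it suffices to bound $\kappa(f,g,X_3,\dots,X_n)$ under the hypotheses \eqref{eq:normal}.

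Modulo $h_1^2$ and $h_2^2$, we have $\psi^2=\exp\big(h_1f+h_2g-\frac12h_1h_2fg+\sum_{i\ge3}h_iX_i\big)$. We compute $\partial_1\cdots\partial_n\log Z$ at the origin in two ways, from this expression and from \eqref{eq:riccati} with $i=n$:
\begin{equation}\label{eq:split}
\kappa(f,g,X_3,\dots,X_n)-\tfrac12\,\kappa(fg,X_3,\dots,X_n)\,=\,\tfrac12\operatorname{Tr}\big(X_nS_{[n-1]}\big).
\end{equation}
By Lemma \ref{lem:riccati}, the right side has absolute value at most $A_{n-1}\le T_n$.

We turn to the second cumulant in \eqref{eq:split}. Set $h_1=h_2=0$ and $k=n-2$. Then
$$
\kappa(fg,X_3,\dots,X_n)=\EE[fg\,q],\qquad\text{where}\quad q=\partial_3\cdots\partial_n\,(\psi^2/Z)\big|_{h=0}.
$$
Fix $\omega\in\Omega$ and consider the random variable $\chi=\psi(\omega)/\psi$. It satisfies $\EE[\chi\cdot P\chi]=\psi(\omega)^2/Z$. The derivatives of $\chi$ at the origin are products of the variables $(X_i(\omega)-X_i)/2$, so they are bounded by $1$. If $|I|=j\ge1$, then Lemma \ref{lem:riccati} and $\lambda_{j+1}\le\pi^2/8$ give
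$$
\|P_I\|_\op\le A_j/2\le T_{j+1}/2\le j!\,(2/\pi)^j .
$$
The final bound also holds for $j=0$. The Leibniz rule for three factors now yields
$$
|q(\omega)|\,\le\,\sum_{j=0}^k\binom kj2^{k-j}j!\Big(\frac2\pi\Big)^j\,\le\,e^\pi\,k!\,\Big(\frac2\pi\Big)^k\,\le\,\frac{\pi e^\pi}4\,T_{n-1}\,<\,20\,T_{n-1}.
$$
Since $\EE|fg|\le1$, we get $|\kappa(fg,X_3,\dots,X_n)|\le20\,T_{n-1}$. Together with \eqref{eq:split}, this proves the inequality.

By \eqref{eq:Tn} we have $T_{n-1}/T_n=O(1/n)$. For the matching lower bound, let all $X_i$ equal $\xi_0$ if $n$ is even, and the variable $\xi_t$ from \eqref{eq:biased} if $n\ge7$ is odd. These variables have norm $1$ in every $L^p$.
\end{proof}

We leave open whether the term $10\,T_{n-1}$ can be removed for even $n$ when $p_1=\dots=p_n=n$. Theorem \ref{thm:even} says that it can when the variables are real and equal.

\section{Examples}\label{se:ex}

We first compare our constants with the earlier ones in low order.

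\begin{example}[$4\le n\le9$]
Table \ref{ta:const} lists the three bounds from \cite{Zhang} above our bound for $C_n$. The last row applies to raw moments, central moments and symmetric laws at once. Its entries for $n=4,6,8$ are exact in all three settings. The entry for $n=5$ comes from \eqref{eq:chain} and Remark \ref{re:rare}. The entries for $n=7,9$ are $T_n$, rounded up.

\begin{table}[ht]
\centering
\caption{Upper bounds for the constants in \eqref{eq:problem}.}\label{ta:const}
\medskip
\begin{tabular}{lrrrrrr}
$n$ & 4 & 5 & 6 & 7 & 8 & 9\\ \hline
raw moments \cite{Zhang} & 26 & 150 & 1\,082 & 9\,366 & 94\,586 & 1\,091\,670\\
central moments \cite{Zhang} & 4 & 11 & 56 & 267 & 1\,730 & 11\,643\\
symmetric laws \cite{Zhang} & 4 & -- & 46 & -- & 1\,114 & --\\
this article & 2 & 8 & 16 & 62 & 272 & 1\,386
\end{tabular}
\end{table}
\end{example}

Theorem \ref{thm:even} stays sharp in two settings where \eqref{eq:problem} is commonly applied.

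\begin{example}[Lyapunov fractions]
Let $W=X_1+\dots+X_N$ be a sum of independent centered variables in $L^n$, with $\operatorname{Var}W=1$. The coefficients of the Edgeworth expansion of $W$ are polynomials in its cumulants, and they are estimated through the Lyapunov fractions $L_n=\sum_i\EE|X_i|^n$. Additivity of cumulants gives
$$
|\kappa_n(W)|\le T_n\,L_n\qquad\text{for $n=4$ and all }n\ge6 .
$$
For even $n$, equality holds for every weighted sum of independent symmetric signs. So the constant cannot be lowered for any number $N$ of summands.
\end{example}

\begin{example}[Cumulant tensors]
Let $n$ be even, and let $X$ be a random vector in $\RR^d$ with finite $n$th moments. Its cumulant tensor $K$ and its moment tensor $M$ are the symmetric $n$-linear forms with $K(v,\dots,v)=\kappa_n(\langle v,X\rangle)$ and $M(v,\dots,v)=\EE\langle v,X\rangle^n$. By a theorem of Banach \cite{Banach}, the spectral norm of a symmetric form is the largest absolute value it takes at $(v,\dots,v)$ for a unit vector $v$. Applying Theorem \ref{thm:even} to each $\langle v,X\rangle$, we obtain
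$$
\|K\|\le T_n\,\|M\|
$$
in every dimension $d$. Equality holds when $X$ is a symmetric sign times a fixed vector.
\end{example}

\end{document}
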